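\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}
\title[Big tangent bundles and finite covers]{Big tangent bundles and finite covers of Fano manifolds of Picard number 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(f\colon X\to Y\) be a surjective morphism between Fano manifolds of Picard number 1, with \(T_X\) big and \(Y\) different from a projective space. Shao and Zhong proved that \(f\) is an isomorphism if neither \(X\) nor \(Y\) has dual defective VMRT. We remove the assumption on the VMRT of \(X\), and we weaken the one on \(Y\) by allowing non-minimal standard rational curves. The result then covers the varieties of reductions of the Severi varieties, whose lines have linear VMRT. Examples show that bigness, smoothness and the Picard number of \(X\) all matter.
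\end{abstract}
\subjclass[2010]{14J40, 14J45.}
\keywords{finite morphism, big tangent bundle, Fano manifold, VMRT}
\maketitle
\tableofcontents

\section{Introduction}
All varieties are complex. Answering a question of Lazarsfeld \cite{Laz84}, Hwang and Mok \cite{HM99} proved that a rational homogeneous space of Picard number 1 has no smooth image of positive dimension other than itself and the projective space. Such a space has \textit{big} tangent bundle, which means that \(\OO_{\PP(T_X)}(1)\) is big on the Grothendieck projectivization. Shao and Zhong asked whether this positivity alone accounts for the rigidity.

\begin{question}[{\cite[Question 1.3]{SZ}}]\label{ques}
Let \(f\colon X\to Y\) be a finite surjective morphism between Fano manifolds of Picard number 1, where \(T_X\) is big and \(Y\) is not a projective space. Must \(f\) be an isomorphism?
\end{question}

The answer is known to be affirmative in the following cases:
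\begin{enumerate}
\item \(X\) is rational homogeneous (\cite{HM99});
\item \(\dim(X)\leq 3\) (\cite{HL23}, \cite{Laz84}, \cite{SZ}); and
\item neither \(X\) nor \(Y\) has dual defective variety of minimal rational tangents (VMRT) at a general point (\cite[Theorem 1.2]{SZ}).
\end{enumerate}
Here a projective variety is \textit{dual defective} if its dual variety is not a hypersurface. Our main result shows that in (3) nothing needs to be known about the VMRT of the source.

\begin{theorem}\label{thm-main}
Let \(X\) and \(Y\) be Fano manifolds of Picard number 1 such that \(T_X\) is big. Suppose that the VMRT of \(Y\) at a general point is not dual defective. If \(Y\) is not a projective space, then every surjective morphism \(X\to Y\) is an isomorphism.
\end{theorem}

For instance, Question \ref{ques} has a positive answer for every \(X\) when \(Y\) is a quadric, a Lagrangian Grassmannian, \(\mathrm{Gr}(m,2m)\), \(E_7/P_7\), or a quintic del Pezzo manifold of dimension 3, 4 or 5 (see \cite{FL22} and \cite[Section 3]{SZ} for their VMRTs).

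The hypothesis on the target can be weakened too. A rational curve \(c\colon\PP^1\to Y\) is \textit{standard} if
\[
c^*T_Y\cong\OO(2)\oplus\OO(1)^{\oplus p}\oplus\OO^{\oplus(n-1-p)},\qquad n=\dim(Y).
\]
Each section of \(c^*\Omega_Y\) lifts \(c\) to a complete curve in the cotangent bundle \(T^*Y\). We call a family of standard curves \textit{non-defective} if these lifts sweep out a hypersurface of \(T^*Y\). For a family of minimal rational curves this says that the VMRT is not dual defective. Minimality is not needed in the next statement, from which we deduce Theorem \ref{thm-main}.

\begin{theorem}\label{thm-standard}
Let \(X\) and \(Y\) be Fano manifolds of Picard number 1 and dimension at least 2. If \(T_X\) is big and \(Y\) carries a non-defective family of standard rational curves, then every surjective morphism \(X\to Y\) is an isomorphism.
\end{theorem}

\begin{remark}\label{rmk-method}
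\begin{enumerate}
\item As in \cite{SZ}, we pull back the hypersurface of \(T^*Y\) to \(T^*X\) and follow its characteristic foliation. This point of view goes back to Hwang and Ramanan \cite{HR04} and Hwang \cite{Hwa15}. Lemma \ref{l:F} and the degree bound in Lemma \ref{l:conic} adapt arguments given for minimal rational curves in \cite{HLS22}, \cite{HL23} and \cite[Theorem 3.4]{FL22}.
\item In \cite{SZ}, the assumption on the VMRT of \(X\) forces the leaves of this foliation to be minimal rational curves of \(X\). Without it, the leaves could be non-minimal conics, and this does happen for singular \(X\) (Example \ref{exa-singular}). The new part of the proof excludes such conics by degenerating them to a double line inside the ramification divisor.
\item We do not settle Question \ref{ques} in full. Our method says nothing about targets with no non-defective family of standard curves, such as \(\mathrm{Gr}(2,5)\).
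\end{enumerate}
\end{remark}

Theorem \ref{thm-standard} does reach some targets with dual defective VMRT. Let \(Y_a\) be the variety of reductions of the Severi variety of dimension \(2a\), studied by Iliev and Manivel \cite{IM05}. For \(a=2,4,8\), the VMRT of its lines is a union of three linear spaces of positive dimension (cf.~\cite[Proposition A.8]{MOS14}), so it is dual defective. We use conics instead.

\begin{proposition}\label{prop-reductions}
For \(a=2,4,8\), the variety \(Y_a\) carries a non-defective family of standard conics. Hence Question \ref{ques} has a positive answer for \(Y=Y_a\).
\end{proposition}

Finally, we show that the remaining assumptions on the source cannot simply be dropped.

\begin{proposition}\label{prop-sharp}
Theorem \ref{thm-main} fails, even for finite morphisms, after any one of the following changes:
\begin{enumerate}
\item \(T_X\) is only assumed to be pseudo-effective;
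\item \(X\) is allowed to be a projective manifold of Picard number 2;
\item \(X\) is allowed to be a normal complete intersection.
\end{enumerate}
\end{proposition}
In (3), bigness means that \(\Sym^mT_X\otimes\OO_X(-1)\) has a nonzero section on the smooth locus for some \(m\).

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-standard}}\label{s:proof}
We refer to \cite[Chapter II]{Kol96} for the deformation theory of rational curves. We write \(\omega\) for the canonical symplectic form of a cotangent bundle. A section of \(\Sym^aT_X\otimes L\) is regarded as an \(L\)-valued function on \(T^*X\), homogeneous of degree \(a\) on the fibres.

\subsection{Complete curves in cotangent bundles}
A standard curve is an immersion, birational onto its image, and \(\alpha(c')=0\) for every \(\alpha\in H^0(\PP^1,c^*\Omega_Y)\). A \textit{family of standard curves} is an irreducible component \(\mathcal G\) of the open subset of \(\mathrm{RatCurves}^n(Y)\) parametrizing standard curves. It is smooth of dimension \(n-1+p\), and the evaluation map of its universal family is smooth.

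Let \(M\to\mathcal G\) be the vector bundle with fibre \(H^0(\PP^1,c^*\Omega_Y)\) over \(c\), so that \(\dim(M)=2n-2\). Let \(\pi\colon\mathcal U\to M\) be the pullback of the universal family. Its points are triples \((c,\alpha,s)\) with \(s\in\PP^1\), and we set
\[
g\colon\mathcal U\to T^*Y,\qquad g(c,\alpha,s)=\alpha(s).
\]
Let \(D_Y\) be the closure of \(g(\mathcal U)\). By definition, \(\mathcal G\) is non-defective when \(D_Y\) is a hypersurface.

\begin{lemma}\label{l:char}
\begin{enumerate}
\item Let \(S\to T\) be a \(\PP^1\)-bundle over a complex manifold and \(h\colon S\to T^*Y\) a holomorphic map. Then the vectors tangent to the fibres lie in the kernel of \(h^*\omega\).
\item If \(\mathcal G\) is non-defective, then \(g\) is an immersion at every point of a general fibre of \(\pi\).
\end{enumerate}
\end{lemma}
\begin{proof}
Contract \(h^*\omega\) with local lifts of a tangent vector of \(T\), and restrict to the fibre. The result does not depend on the lifts, so it is a holomorphic 1-form on \(\PP^1\) and vanishes. This proves (1).

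By (1), the closed form \(g^*\omega\) descends to \(M\). If \(D_Y\) is a hypersurface, then \(g^*\omega\) has generic rank \(2n-2\), so the form on \(M\) is non-degenerate at a general point. Along the fibre over such a point, \(\ker(dg)\) is tangent to the fibre. It is therefore zero, since \(c\) is an immersion.
\end{proof}

\begin{lemma}\label{l:F}
Let \(X\) be a Fano manifold with \(\mathrm{Pic}(X)=\mathbb ZH\), where \(H\) is ample, and suppose that \(T_X\) is big. Then there are \(a,b>0\) and a section
\[
F\in H^0(X,\Sym^aT_X\otimes\OO_X(-bH))
\]
whose divisor on \(T^*X\) is prime and contains every complete curve of \(T^*X\).
\end{lemma}
\begin{proof}
By bigness, \(\Sym^mT_X\otimes\OO_X(-H)\) has a nonzero section for some \(m\). One of the prime components of its divisor on \(\PP(T_X)\) has a negative coefficient of \(H\) in its class. Let \(F\) be the equation of that component. A complete curve in \(T^*X\) has positive \(H\)-degree, so \(F\) restricts to a section of a negative line bundle on it.
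\end{proof}

In a local trivialization of \(H\), the section \(F\) is a function and has a Hamiltonian vector field. Along \(\{F=0\}\), multiplying \(F\) by a unit multiplies this field by the same unit. We thus obtain a vector field \(v_F\) along \(\{F=0\}\) with values in \(\OO_X(-bH)\). It vanishes exactly at the singular points of the hypersurface, and at the other points it spans the kernel of the restriction of \(\omega\).

\subsection{Inverse images of standard curves}
We argue by contradiction, and keep the following notation until the end of the section.

\begin{notation}\label{notation}
Let \(X\), \(Y\) and \(\mathcal G\) be as in Theorem \ref{thm-standard}, and let \(f\colon X\to Y\) be a surjective morphism which is not an isomorphism. Let \(H\), \(F\) and \(b\) be as in Lemma \ref{l:F}.
\begin{enumerate}
\item Since \(X\) has Picard number 1, \(f\) is finite. Since \(Y\) is simply connected, the ramification divisor \(R\) is nonzero, hence ample. Put \(B=f(\Supp R)\).
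\item Choose a closed subset \(\Sigma\subseteq B\) of codimension at least 2 in \(Y\) such that \(B\setminus\Sigma\) is smooth and such that, at each point of \(\Supp R\) over \(B\setminus\Sigma\), the map \(f\) has the local form
\begin{equation}\label{eq:normal}
(x,z)\mapsto(w,z)=(x^e,z),\qquad z=(z_2,\dots,z_n).
\end{equation}
The index \(e\geq2\) depends only on the component of \(R\).
\item Let \(M^\circ\subseteq M\) be a dense open subset, invariant under scaling of \(\alpha\), whose points \((c,\alpha)\) have the following properties. The curve \(c\) avoids \(\Sigma\) and is transverse to \(B\); the map \(g\) is an immersion along the fibre; and the image of the fibre meets the smooth locus of \(D_Y\) over \(Y\setminus B\). Put \(\mathcal U^\circ=\pi^{-1}(M^\circ)\).
\item For \((c,\alpha)\in M^\circ\), the curve \(X\times_Y\PP^1\) is smooth. We let \(C\) denote any of its connected components, with projections \(u\colon C\to X\) and \(\varphi\colon C\to\PP^1\). The map \(u\) is an immersion, birational onto its image, with normal bundle the pullback of that of \(c\). The ramification divisor of \(\varphi\) is \(u^*R\).
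\item The section \(f^*\alpha\) of \(u^*\Omega_X\) lifts \(u\) to an immersion \(\widetilde u\colon C\to T^*X\). Let \(D_X\subseteq T^*X\) be the closure of the inverse image of \(D_Y\) under the \'etale symplectic map
\[
\Phi\colon T^*(X\setminus\Supp R)\to T^*Y.
\]
\end{enumerate}
\end{notation}

The complete curves \(\widetilde u(C)\) have dense union in the hypersurface \(D_X\). Hence \(D_X=\{F=0\}\) by Lemma \ref{l:F}.

\begin{lemma}\label{l:conic}
We have \(p\geq1\). For every \((c,\alpha)\in M^\circ\) and every component \(C\), we have \(C\cong\PP^1\) and \(H\cdot C=2\). Moreover, \(D_X\) is smooth along \(\widetilde u(C)\), and \(\widetilde u\) is tangent to \(v_F\).
\end{lemma}
\begin{proof}
Since \(\Phi\) is symplectic, Lemma \ref{l:char} shows that \(\widetilde u\) is tangent to \(v_F\) at a general point, where \(v_F\neq0\). As \(\widetilde u\) is an immersion, \(v_F\) defines a nonzero section of \(T_C\otimes u^*\OO_X(-bH)\). Thus
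\begin{equation}\label{eq:degree}
C\cong\PP^1\quad\text{and}\quad b\,(H\cdot C)\leq2.
\end{equation}
Also \(\deg(\varphi)\geq2\), because \(R\cdot C>0\).

Suppose that \(p=0\). Then both \(c\) and \(u\) are rational curves with trivial normal bundle, and \(T_Y\) is big by \cite[Lemma 4.1]{SZ}. By \cite[Theorem 1.1]{HL23}, a Fano manifold of Picard number 1 with big tangent bundle and such a curve is the quintic del Pezzo threefold \(V_5\). So \(X\cong Y\cong V_5\). But every surjective endomorphism of \(V_5\) is an isomorphism by \cite[Corollary 3]{HM03}. Hence \(p\geq1\).

Choose \(s\in\PP^1\) with \(c(s)\notin B\). Two points of \(C\) over \(s\) give two distinct points of \(X\) in the finite set \(f^{-1}(c(s))\). Since \(p\geq1\), the curve \(c\) moves with \(c(s)\) fixed, and then \(u(C)\) moves with these two points fixed. By bend-and-break \cite[II.5]{Kol96}, it degenerates to a reducible or non-reduced cycle. Therefore \(H\cdot C\geq2\), and equality holds in \eqref{eq:degree}. The section defined by \(v_F\) then has no zero on \(C\), so \(D_X\) is smooth along \(\widetilde u(C)\).
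\end{proof}

\subsection{Degeneration along the ramification divisor}
Fix an irreducible component \(R_1\) of \(R\) and put \(B_1=f(R_1)\). Let \(r\in R_1\) be a very general point and \(y=f(r)\). We use the coordinates \eqref{eq:normal} at \(r\) and \(y\), and we write \(\nu=dw\in T_y^*Y\) for the conormal vector of \(B_1\).

\begin{lemma}\label{l:general}
\begin{enumerate}
\item For every \(\gamma\colon\PP^1\to X\) with \(\gamma(0)=r\), the image of \(H^0(\PP^1,\gamma^*T_X)\to T_rX\) contains \(T_rR_1\).
\item Let \(\gamma\colon\PP^1\to Y\) satisfy \(\gamma(0)=y\) and \(\gamma(\PP^1)\not\subseteq B_1\). Then \(\gamma^*T_Y\) is globally generated, and no section of \(\gamma^*\Omega_Y\) takes the value \(\nu\) at \(0\).
\end{enumerate}
\end{lemma}
\begin{proof}
The maps \(\gamma\) with \(\gamma(0)\in R_1\) form a countable union of smooth varieties. A very general \(r\) is a regular value of \(\gamma\mapsto\gamma(0)\) on each of them. This proves (1).

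For (2), consider the maps with \(\gamma(0)\in B_1\) and \(\gamma(\PP^1)\not\subseteq B_1\). Divide them into countably many smooth irreducible strata \(S\), such that the differential of the evaluation map \(S\times\PP^1\to Y\) attains its generic rank somewhere on each \(\{\gamma\}\times\PP^1\). As \(y\) is very general, the stratum of our \(\gamma\) dominates \(B_1\). The closure of the image of \(S\times\PP^1\) is then irreducible and strictly contains \(B_1\), so it is \(Y\). Consequently \(\gamma'\) and the sections coming from \(T_\gamma S\) span \(\gamma^*T_Y\) at a general point, and \(\gamma^*T_Y\) is globally generated.

Suppose that \(\beta\in H^0(\PP^1,\gamma^*\Omega_Y)\) has \(\beta(0)=\nu\). Its pairing with a section coming from \(T_\gamma S\) is constant, and it vanishes at \(0\). Also \(\beta(\gamma')=0\). Hence \(\beta=0\), which is absurd.
\end{proof}

The map \(\mathcal U^\circ\to Y\) is smooth, and its image meets the ample divisor \(B_1\). So its fibre over \(y\) is non-empty and smooth of dimension \(n-1\). Let \(W\) be any connected component of this fibre. The closure \(\mathcal D\) of \(g(W)\) is an irreducible conical hypersurface in \(T_y^*Y\).

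\begin{lemma}\label{l:nu}
The covector \(\nu\) belongs to \(\mathcal D\).
\end{lemma}
\begin{proof}
By Lemma \ref{l:char}, the tangent hyperplane to \(g(W)\) at \((c,\alpha,s)\) is the annihilator of \(c'(s)\). On the standard curves through \(y\), the map \(c\mapsto[c'(s)]\) is an immersion of a manifold of dimension \(p\geq1\). So this hyperplane varies, and \(\deg(\mathcal D)\geq2\).

Suppose that \(\nu\notin\mathcal D\). The linear map \(df_r^*\colon T_y^*Y\to T_r^*X\) has kernel \(\mathbb C\nu\), so its restriction to \(\mathcal D\) is finite of degree \(\deg(\mathcal D)\) onto its image. We can therefore find \((c_i,\alpha_i,s_i)\in W\), for \(i=1,2\), such that
\[
\alpha_1(s_1)\neq\alpha_2(s_2),\qquad df_r^*\alpha_1(s_1)=df_r^*\alpha_2(s_2).
\]
Let \(C_i\) be the component containing \((r,s_i)\). The germs of \(\widetilde u_1\) and \(\widetilde u_2\) at these points pass through the same point of \(T^*X\). By Lemma \ref{l:conic}, both are integral curves of \(v_F\), which does not vanish there. Hence their images coincide. Applying \(\Phi\) to the punctured germs and taking the limit gives \(\alpha_1(s_1)=\alpha_2(s_2)\), a contradiction.
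\end{proof}

\begin{notation}\label{notation-limit}
By Lemma \ref{l:nu}, there are a smooth pointed curve \((\Delta,0)\) with local parameter \(t\) and a family \((c_t,\alpha_t,s_t)\in W\), for \(t\neq0\), such that
\begin{equation}\label{eq:limit}
\lim_{t\to0}\alpha_t(s_t)=\nu.
\end{equation}
Let \(C_t\) be the component containing \((r,s_t)\). After a finite base change, the maps \(u_t\colon C_t\to X\) extend to a family \(u\colon\CC\to X\) of unpointed stable maps over \(\Delta\) (see \cite{FP97}). The surface \(\CC\) is normal.

Since \(H\cdot C_t=2\), the central fibre \(\CC_0\) is either \(\PP^1\) or a union of two copies of \(\PP^1\) meeting at a node, and \(u\) contracts no component. Thus \(\CC\to X\times\Delta\) is finite and birational onto its image. The points \((r,s_t)\) extend to a section \(\varepsilon\colon\Delta\to\CC\) with \(u\circ\varepsilon\equiv r\). Put \(o=\varepsilon(0)\).
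\end{notation}

We will use the following elementary fact twice.
\begin{enumerate}
\item[\((*)\)] If a vector bundle on \(\CC_0\) is globally generated on each component, then a section of its dual which vanishes at one point is zero.
\end{enumerate}

\begin{lemma}\label{l:beta}
If \(u^*f^*T_Y\) is globally generated on each component of \(\CC_0\), then \(u^*f^*\Omega_Y|_{\CC_0}\) has a section \(\beta\) with \(\beta(o)=\nu\).
\end{lemma}
\begin{proof}
The \(\alpha_t\) define a section \(\alpha\) of \(u^*f^*\Omega_Y\) off \(\CC_0\). Let \(j\geq0\) be minimal such that \(t^j\alpha\) is regular on \(\CC\). If \(j>0\), the restriction of \(t^j\alpha\) to \(\CC_0\) is nonzero, and it vanishes at \(o\) by \eqref{eq:limit}. This contradicts \((*)\). So \(j=0\), and we take \(\beta=\alpha|_{\CC_0}\).
\end{proof}

Let \(\sigma(x,z)=(\zeta x,z)\) be the local deck transformation at \(r\), where \(\zeta\) is a primitive \(e\)-th root of unity.

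\begin{lemma}\label{l:lift}
There is an automorphism \(\iota\) of order \(e\) of the analytic germ \((\CC,o)\) over \(\Delta\) such that \(u\circ\iota=\sigma\circ u\). It has the following properties.
\begin{enumerate}
\item For \(t\neq0\), the zeros of \(x\circ u_t\) near \(o\) are simple, and they are fixed by \(\iota\).
\item No non-trivial power of \(\iota\) is the identity on a branch of \((\CC_0,o)\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(t\neq0\), and let \(k\in C_t\) be a zero of \(x\circ u_t\) near \(o\). The germ of \(u_t\) at \(k\) parametrizes the whole inverse image, in the chart \eqref{eq:normal}, of a smooth germ of \(c_t\) transverse to \(B_1\). So \(x\) is a coordinate on this germ, and \(\sigma\) preserves its image, acting with order \(e\).

The germ \((\CC,o)\) is the normalization of an irreducible surface germ \(Z\subseteq X\times\Delta\) at \((r,0)\). Taking \(k=\varepsilon(t)\) above, we see that \(Z\) and \(\sigma(Z)\) share two-dimensional pieces arbitrarily close to \((r,0)\). Hence \(\sigma(Z)=Z\), and \(\sigma\) lifts to an automorphism \(\iota\) of order \(e\). The germs of \(u_t\) at \(k\) and at \(\iota(k)\) have the same image. Since \(u_t\) is birational onto its image, \(\iota(k)=k\). This proves (1).

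For (2), suppose that a power of \(\iota\) fixes a branch pointwise. It also preserves \(t\), so its differential at a general point of the branch is unipotent. Having finite order, this power is the identity.
\end{proof}

\begin{lemma}\label{l:double}
We have \(e=2\) and \(u|_{\CC_0}=\gamma\circ\rho\), where \(\gamma\colon\PP^1\to R_1\) is birational onto its image and \(\rho\colon\CC_0\to\PP^1\) is a finite flat double cover. The involution of \(\rho\) agrees with \(\iota\) near \(o\).
\end{lemma}
\begin{proof}
We first show that some branch of \((\CC_0,o)\) is mapped into \(R_1\). Assume the contrary.

If \(o\) is a node, then \(f\circ u\) maps each of the two components of \(\CC_0\) to a curve through \(y\) which is not contained in \(B_1\). By the first assertion of Lemma \ref{l:general}(2), we may apply Lemma \ref{l:beta}. The resulting section \(\beta\) contradicts the second assertion of Lemma \ref{l:general}(2).

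If \(o\) is a smooth point of \(\CC_0\), choose coordinates \((\lambda,t)\) at \(o\) in which \(\iota\) multiplies \(\lambda\) by a root of unity and fixes \(t\). The function \(x\circ u\) does not vanish identically on \(\{t=0\}\). By Lemma \ref{l:lift}(1), its divisor is the reduced curve \(\{\lambda=0\}\). So \((x,t)\) are coordinates at \(o\), and the \(\iota\)-invariant map \(z\circ u\) equals \(h(x^e,t)\) for some holomorphic map \(h\). The germ of \(c_t\) at \(s_t\) is therefore the graph \(z=h(w,t)\), and \(\alpha_t(s_t)\) annihilates
\[
\partial_w+\sum_i\frac{\partial h_i}{\partial w}(0,t)\,\partial_{z_i}.
\]
These vectors converge as \(t\to0\), and \(\nu\) takes the value 1 on them. This contradicts \eqref{eq:limit}.

Hence there is a component \(E\) of \(\CC_0\) through \(o\) with \(u(E)\subseteq R_1\). As \(\sigma\) fixes \(R_1\) pointwise, \(u\circ\iota=u\) on the germ \((E,o)\).

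If \(o\) is a smooth point, then \(\iota\) acts on \((E,o)\) with order \(e\) by Lemma \ref{l:lift}(2). So \(u|_E\) has degree at least \(e\) onto its image. Since \(H\cdot\CC_0=2\), we get \(e=2\) and \(\CC_0=E\), and this degree is 2. The lemma follows in this case.

If \(o\) is a node, each component has \(H\)-degree 1 and is birational to its image. A power of \(\iota\) preserving the branch \((E,o)\) is thus the identity on it, and is trivial by Lemma \ref{l:lift}(2). So \(\iota\) exchanges the two branches and \(e=2\). The two components are then identified with the normalization of \(u(E)\), and the identifications agree at \(o\). They glue to the required map \(\rho\).
\end{proof}

The involution \(\iota\) is so far defined only near \(o\). The next lemma will make it global.

\begin{lemma}\label{l:galois}
For every \((c,\alpha)\in M^\circ\) and every component \(C\), the cover \(\varphi\colon C\to\PP^1\) is Galois.
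\end{lemma}
\begin{proof}
Lemma \ref{l:double} applies to every component \(R_1\), so all ramification indices of \(\varphi\) equal 2. We claim that if \(k\in C\) is a ramification point, then so is every point of \(C\) over \(\varphi(k)\).

The ramification points of all these covers are parametrized by \(\mathcal U^\circ\times_Y\Supp R\), which is \'etale over \(M^\circ\) and smooth over \(\Supp R\). The claimed property is locally constant on this space. Each of its connected components dominates some \(R_1\), and therefore contains one of the varieties \(W\) above. So it suffices to check the claim for \(k=\varepsilon(t)\in C_t\). The points of \(C_t\) over \(s_t\) are mapped to the finite set \(f^{-1}(y)\), so their images are independent of \(t\). These images therefore lie in \(u(\CC_0)\subseteq R_1\). The claim follows.

If \(\varphi\) has degree \(d\) and \(m\) branch points, the Hurwitz formula now reads \(2d-2=md/2\). Hence \(d=2\) or \(d=4\). The monodromy group is transitive and is generated by fixed-point-free involutions. It is thus \(\mathbb Z/2\) or the Klein four-group, acting simply transitively.
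\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-standard}]
We continue with Notation \ref{notation} and Notation \ref{notation-limit}, and derive a contradiction. For \(t\neq0\), Lemma \ref{l:galois} gives a unique non-trivial deck transformation of \(C_t\to\PP^1\) fixing \(\varepsilon(t)\). These transformations form an involution of \(\CC\setminus\CC_0\) over \(Y\times\Delta\). It extends to \(\CC\), because \(\CC\) is normal and finite over \(Y\times\Delta\). The extension agrees with \(\iota\) near \(o\), and we again denote it by \(\iota\). By Lemma \ref{l:double}, it restricts on \(\CC_0\) to the involution of \(\rho\). We normalize \(\rho(o)=0\), so that \(\gamma(0)=r\).

The morphisms \(u\) and \(u\circ\iota\) are different, and they agree on \(\CC_0\). Let \(j\geq1\) be the largest integer such that they agree modulo \(t^j\). Their difference modulo \(t^{j+1}\) is a nonzero section
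\[
\delta\in H^0(\CC_0,\rho^*\gamma^*T_X).
\]
We have \(\iota^*\delta=-\delta\). We also have \(df(\delta)=0\), since \(f\circ u\circ\iota=f\circ u\). As \(\chi(\OO_{\CC_0})=1\), the anti-invariant part of \(\rho_*\OO_{\CC_0}\) is \(\OO(-1)\). Hence \(\delta\) is a nonzero map from \(\OO(1)\) to
\[
K\coloneqq\ker\big(df\colon\gamma^*T_X\to\gamma^*f^*T_Y\big).
\]
The curve \(\gamma\) lies in \(R_1\), and \(df\) has rank \(n-1\) at \(r\). So \(K\) is a line bundle, and \(\deg(K)\geq1\).

Let \(\mathcal E\subseteq\gamma^*f^*T_Y\) be the saturation of the image of \(df\), and let \(N\) be the quotient line bundle. The fibre of \(\mathcal E\) at \(0\) is \(T_yB_1=df(T_rR_1)\). By Lemma \ref{l:general}(1), \(\mathcal E\) is generated by global sections at \(0\), and hence everywhere.

The second derivative of \(f\) on vectors killed by \(df\) is independent of coordinates modulo the image of \(df\). It therefore defines a homomorphism
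\[
K^{\otimes2}\to N.
\]
This is nonzero at \(0\), since \(f(x,z)=(x^2,z)\) near \(r\). Consequently \(\deg(N)\geq2\).

It follows that \(\gamma^*f^*T_Y\), being an extension of \(N\) by \(\mathcal E\), is globally generated. Lemma \ref{l:beta} gives a section \(\beta\) of \(\rho^*\gamma^*f^*\Omega_Y\) with \(\beta(o)=\nu\). Its restriction to \(\rho^*\mathcal E\) vanishes at \(o\), hence identically by \((*)\). So \(\beta\) is a nonzero section of \(\rho^*N^{-1}\). This line bundle has negative degree on each component of \(\CC_0\), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Since \(Y\) is not a projective space, \(n\geq2\). A general minimal rational curve is standard. For the corresponding family, \(D_Y\) is the affine cone over the total dual VMRT, which is a hypersurface exactly when the VMRT is not dual defective (see \cite[Section 2]{SZ}). So Theorem \ref{thm-standard} applies.
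\end{proof}

\section{Examples and Proofs of Propositions \ref{prop-reductions} and \ref{prop-sharp}}

\subsection{Varieties of reductions, Proof of Proposition \ref{prop-reductions}}
We use the following facts from \cite{IM05}. Let \(\mathbb A\) be the complex composition algebra of dimension \(a\). The variety \(Y=Y_a\) is a Fano manifold of Picard number 1, dimension \(n=3a\) and index \(a+1\). The automorphism group of the Jordan algebra \(\mathcal J_3(\mathbb A)\) has an open orbit on it. At a point of this orbit, the Lie algebra of the group decomposes as
\[
\mathfrak t\oplus\mathbb A_1\oplus\mathbb A_2\oplus\mathbb A_3,
\]
where \(\mathfrak t\) is the isotropy algebra and each \(\mathbb A_i\) is a copy of \(\mathbb A\). Under suitable identifications, the bracket \(\mathbb A_1\times\mathbb A_2\to\mathbb A_3\) is the multiplication of \(\mathbb A\). Three linear spaces \(\PP^a\) pass through the point, with tangent spaces \(\mathbb A_1,\mathbb A_2,\mathbb A_3\).

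\begin{proof}[Proof of Proposition \ref{prop-reductions}]
On a small open subset of the open orbit, the three linear spaces define integrable distributions \(T_i\), and \(T_Y=T_1\oplus T_2\oplus T_3\). Let \(Z_i\subseteq T^*Y\) be the annihilator of \(T_i\), and put \(Z=Z_1\cap Z_2\).

Fix a point \(y\) and general vectors \(v_i\in T_{i,y}\), for \(i=1,2\). The line \(c_i\) tangent to \(v_i\) is free of anticanonical degree \(a+1\) and lies in a \(\PP^a\). It is therefore standard, and evaluation at \(y\) identifies \(H^0(\PP^1,c_i^*\Omega_Y)\) with \(Z_{i,y}\).

For \(\beta\in Z_y\), let \(\widehat v_i\) be the tangent vector over \(v_i\) to the lift of \(c_i\) through \(\beta\). By Lemma \ref{l:char}(1), it is \(\omega\)-orthogonal to \(T_\beta Z_i\). So it is the Hamiltonian vector of the fibrewise linear function given by a section of \(T_i\) extending \(v_i\). Hence
\begin{equation}\label{eq:bracket}
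\omega(\widehat v_1,\widehat v_2)=\pm\beta([v_1,v_2])=\pm\beta(v_1v_2).
\end{equation}
If \(\beta\in Z_y=\mathbb A_3^*\) is not isotropic, this pairing is non-degenerate. In that case \((v_1,v_2)\mapsto\widehat v_1+\widehat v_2\) identifies \(T_{1,y}\oplus T_{2,y}\) with the normal space of \(Z\) at \(\beta\).

The nodal curve \(c_1\cup c_2\) is unobstructed. Choose a smoothing \(h\colon S\to Y\) over a disc, with \(S\) smooth. A general fibre \(c\) is free of anticanonical degree \(2a+2\). Thus \(h^0(\PP^1,c^*\Omega_Y)\geq a-1\), with equality exactly when \(c\) is standard.

The limit \(V\) of the spaces \(H^0(\PP^1,c^*\Omega_Y)\) is a subspace of \(H^0(c_1\cup c_2,\Omega_Y)=Z_y\), and \(\dim(Z_y)=a\). Each \(\beta\in V\) extends to a lift \(S\to T^*Y\) of \(h\), on which \(\omega\) vanishes by Lemma \ref{l:char}(1). Evaluating at the node and using \eqref{eq:bracket}, we get \(\beta(v_1v_2)=0\). Therefore
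\[
V=\{\beta\in Z_y\mid\beta(v_1v_2)=0\},
\]
and \(c\) is standard. As \(v_1v_2\) is not isotropic and \(a\geq2\), a general \(\beta\in V\) is not isotropic.

The curves \(c_1\cup c_2\) form a connected family of unobstructed maps. So all these smoothings belong to one family \(\mathcal G\) of standard curves. The associated variety \(D_Y\) contains the lifted surfaces, whose tangent planes at \(\beta\) are spanned by \(\widehat v_1\) and \(\widehat v_2\). Hence the normal cone of \(D_Y\) along \(D_Y\cap Z\) contains the points \((\beta,\widehat v_1+\widehat v_2)\). As \(y\), \((v_1,v_2)\) and \(\beta\) vary, these points fill a subset of the normal bundle of \(Z\) of dimension
\[
3a+2a+(a-1)=2n-1.
\]
So \(\dim(D_Y)\geq2n-1=\dim(\mathcal U)\), and \(\mathcal G\) is non-defective. The last assertion follows from Theorem \ref{thm-standard}.
\end{proof}

\subsection{Assumptions on the source, Proof of Proposition \ref{prop-sharp}}
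The proposition follows from the next three examples. In each of them the target is a quadric or \(V_5\), so its VMRT is not dual defective.

\begin{example}[Pseudo-effective tangent bundle]
Let \(X\subseteq\PP^{n+2}\), with \(n\geq3\), be defined by \(\sum x_i^2=\sum\mu_ix_i^2=0\), where the \(\mu_i\) are distinct. Forgetting \(x_0\) exhibits \(X\) as a double cover of a smooth quadric. By \cite{BEHLV}, \(\Sym^2T_X\) has nonzero sections, so \(T_X\) is pseudo-effective.
\end{example}

\begin{example}[Picard number 2]
Let \(Y=V_5\), and let \(q\colon X\to\PP^2\) be the universal family of lines on \(Y\). By \cite{FN89}, the evaluation map \(f\colon X\to Y\) is finite of degree 3, and its ramification divisor \(R\) is the reduced inverse image of a conic. We show that \(T_X\) is big.

Put \(A=f^*\OO_Y(1)\), \(\ell=q^*\OO(1)\) and \(\xi=\OO_{\PP(T_X)}(1)\). Then \(R=2\ell\) and \(K_X=-2A+2\ell\), so the relative tangent bundle of \(q\) is \(T_q=2A-5\ell\). From \(T_q^2=(2A-5\ell)^2\) and \(T_q^2\cdot\ell=0\), together with \(A\cdot\ell^2=1\), we get \(A^2\cdot\ell=5\). Hence \(f_*\ell=\OO_Y(1)\) and \(f_*T_q=\OO_Y(1)\) as divisor classes.

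The inclusion \(T_q\subseteq T_X\) is a section \(v\) of \(T_X\otimes T_q^{-1}\). It defines an effective divisor
\[
D_1\sim\xi-2A+5\ell.
\]
The norm of \(df(v)\) is a section \(G\) of \(\Sym^3T_Y\otimes\OO_Y(-1)\). We have \(f^*G=df(v)\cdot G'\), where \(G'\) is a section of \(\Sym^2f^*T_Y\otimes T_q\otimes\OO_X(-A)\).

Near a general point of \(R\), the section \(G'\) is a product of two factors. The first is the image of \(v\) under the local exchange of sheets, which is a regular vector field on \(X\). The second comes from the third sheet; it is the pullback of a local vector field on \(Y\), and has at most a simple pole along \(R\). So \(G'\) defines an effective divisor
\[
D_2\sim2\xi+T_q-A+R=2\xi+A-3\ell.
\]
Now \(3D_1+5D_2\sim13\xi-A\), and \(A\) is ample on \(X\). Hence \(T_X\) is big.
\end{example}

\begin{example}[A singular source]\label{exa-singular}
For \(n\geq3\), consider the quadric
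\[
Y=\{x_0y_0+x_1y_1+z_1^2+\dots+z_{n-2}^2=0\}\subseteq\PP^{n+1},
\]
and let \(f\colon X\to Y\) be the double cover \(t^2=x_0x_1\). Then \(X\) is a normal intersection of two quadrics. It has Picard number 1 and ample anticanonical divisor.

The dual conformal structure of \(Y\) is a section \(G\) of \(\Sym^2T_Y\otimes\OO_Y(-2)\). The hyperplanes \(\{x_i=0\}\) are tangent to \(Y\), so \(G\) vanishes on the conormal vectors of the branch divisor. In the coordinates \eqref{eq:normal}, the coefficient of \(\partial_w^2\) in \(G\) is thus divisible by \(w\). Since \(\partial_w=\partial_x/2x\), the tensor \(f^*G\) has at most a simple pole along the ramification divisor. Therefore \(t\cdot f^*G\) is a nonzero section of \(\Sym^2T_X\otimes\OO_X(-1)\) on the smooth locus of \(X\). The inverse image of a general line of \(Y\) is a conic, as in Lemma \ref{l:conic}.
\end{example}

\end{document}
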